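\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Universal adiabatic soliton management: Steering waves along arbitrary mass-preserving paths with a weak pilot wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adiabatic soliton management uses time-dependent dispersion and nonlinearity to change the speed of a wave without changing its envelope. In existing schemes all solitons run on one clock and move along one line. We prove that the same spatially uniform parameters can produce every motion which conserves mass, with an arbitrarily small mean-square error that is uniform over all time. For the Korteweg-de Vries (KdV) equation, the solution from generic initial data can be made to follow any continuous path of constant $L^2$ norm, so any number of solitons can be given independent trajectories. For the cubic nonlinear Schr\"odinger (NLS) equation in any dimension, the same holds for the envelope, with the dispersion held constant. In particular, a ground state can be carried along any curve. The control is transmitted by a short-wavelength pilot wave of arbitrarily small mass. We also show that the error cannot in general be zero, and that for the NLS equation some initial data must be excluded.
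\\
\\
keywords: soliton management, dispersion management, trajectory control, multi-solitons, higher-dimensional waves
\end{abstract}

\section{Introduction}
Varying the dispersion and nonlinearity of a medium in time is an established way of acting on solitary waves in optics and in Bose-Einstein condensates \cite{malomed}. Baines and Van Gorder \cite{baines} used it to slow, stop and reverse an NLS soliton. Van Gorder \cite{vg} then gave a general method which replaces a traveling wave $U(\mathbf{k}\cdot\mathbf{x}-ct)$ by $U(\mathbf{k}\cdot\mathbf{x}-C(t))$ for a prescribed $C(t)$. The method is adiabatic in the sense that the envelope is the same at all times. Triki and Kruglov \cite{triki} later obtained wavespeed control for a higher-order NLS equation.

For the KdV equation, the scheme of \cite{vg} sets both management parameters equal to $\dot C$, which amounts to a change of the time variable. It can stop a pair of solitons, but it cannot stop one and let the other pass. The method is also confined to a single direction of motion, and its extension to genuinely higher-dimensional waves, such as the ground state of a condensate, is posed as a problem in \cite{vg}.

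More is known when the control depends on position. Mu\~noz \cite{munoz} changed the speed of a generalized KdV soliton with a gain term localized near it. External potentials give control of the phase in Schr\"odinger equations \cite{dn}, and from this, approximate controllability of linear \cite{bp} and nonlinear \cite{nersesyan} equations. These theorems prescribe the final state. Adiabatic management asks for control at every intermediate time, by coefficients which are the same at every point.

In this paper we show that such coefficients suffice. The method has three properties:
\begin{itemize}
\item the wave may follow any continuous path of constant mass, so that solitons can be moved independently and waves in $\R^d$ can be moved along curves;
\item the prescribed profile is kept at all times, within any given $L^2$ tolerance;
\item one generic set of initial data serves for all paths and all tolerances.
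\end{itemize}
Since mass is conserved under management, no larger class of paths is possible. Unlike the schemes of \cite{vg}, ours are approximate, and we show that they have to be.

The idea is to add a \textit{pilot wave} of small mass and very short wavelength. Dispersion carries the pilot across the main wave so quickly that the main wave has no time to disperse. A modulation of the nonlinearity in time is then felt by the main wave as a modulation in space.

Several ingredients have precedents. Steering one optical pulse with another through cross-phase modulation is studied in \cite{demircan,airy}, and the motion of a short KdV wave packet on a long wave in \cite{congy}. Averaging over rapid dispersion management goes back to \cite{gt}; see \cite{clarke} for dispersion-managed KdV solitons. Path approximation by oscillatory controls is classical in finite dimensions \cite{sussmann}. For the NLS equation we use geometric optics in the Wiener algebra \cite{cds} and the recovery of a potential from a density \cite{leeuwen}. To our knowledge, the tracking theorems below and the pilot estimate of Lemma \ref{lempilot} are new.

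\section{Trajectory control via a pilot wave}\label{secgeneral}
We consider the managed KdV equation of \cite{vg},
\begin{equation}\label{kdv}
\frac{\pa u}{\pa t}+\delta(t)\frac{\pa^3u}{\pa x^3}+6\gamma(t)u\frac{\pa u}{\pa x}=0\,,\qquad x\in\R\,,
\end{equation}
and the managed NLS equation with constant dispersion,
\begin{equation}\label{nls}
\ii\frac{\pa u}{\pa t}+\Delta u+\gamma(t)|u|^2u=0\,,\qquad x\in\R^d\,,\quad d\geq1\,.
\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $H^\infty=\bigcap_sH^s$. Both equations conserve the \textit{mass} $\|u\|^2$. A \textit{scheme} is a choice of the management parameters as real step functions, with finitely many steps in bounded time. For \eqref{kdv} we take their values to be nonzero.

The standard KdV flow $\mathcal{K}_t$ is globally defined on real $L^2(\R)$, is continuous in time and data, and preserves $H^\infty$ \cite{bourgain}. On each step of a scheme, the flow of \eqref{kdv} is $u\mapsto(\delta/\gamma)\mathcal{K}_{\delta t}(\gamma u/\delta)$. For \eqref{nls} we use the space $Y\supset H^\infty$ with norm
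\[
\|u\|_Y=\|\hat u\|_{L^1}+\|\hat u\|_{L^2}\,,\qquad \hat u(k)=(2\pi)^{-d/2}\int e^{-\ii k\cdot x}u(x)\dd x\,.
\]
This is an algebra on which conjugation, translations, multiplication by plane waves and $e^{\ii t\Delta}$ are isometries. By Duhamel's formula, solutions of \eqref{nls} exist and are unique as long as they are bounded in $Y$, and they depend continuously on the data and on $\gamma\in L^1$.

A \textit{target} is a continuous path $w(t)$ of real functions in $L^2$ with $\|w(t)\|$ constant. A set is \textit{residual} if it contains a countable intersection of dense open sets; such a set is dense. Our main results are the following.

\begin{theorem}\label{thmkdv}
There is a residual set $\mathcal{G}\subset L^2(\R)$ with the following property. For every $u_0\in\mathcal{G}$, every target $w$ on $[0,\infty)$ and every $\eps>0$, there is a scheme for which the solution of \eqref{kdv} with $u(0)=u_0$ satisfies
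\[
\sup_{t\geq0}\|u(t)-w(t)\|\leq\|u_0-w(0)\|+\eps\,.
\]
Hence the uniform limits of managed KdV solutions are exactly the continuous paths of constant mass.
\end{theorem}

\begin{theorem}\label{thmnls}
For each $d\geq1$ there is a residual set $\mathcal{G}_d\subset Y$ with the following property. For every $u_0\in\mathcal{G}_d$, every target $w\geq0$ on $[0,\infty)$ and every $\eps>0$, there is a scheme for which the solution of \eqref{nls} with $u(0)=u_0$ is global and satisfies
\[
\sup_{t\geq0}\big\||u(t)|-w(t)\big\|\leq\big\||u_0|-w(0)\big\|+\eps\,.
\]
\end{theorem}

We first reduce both theorems to one unit of time. Put $\mathcal{X}=L^2$ and $\pi u=u$ for \eqref{kdv}. For \eqref{nls} put $\mathcal{X}=Y$ and $\pi u=|u|$, and consider only nonnegative targets.

\begin{lemma}\label{lemreduce}
Each theorem follows from this property of the corresponding equation:
\begin{itemize}
\item[\rm(A)] For every $u_0\in\mathcal{X}$, every target $w$ on $[0,1]$ with $w(0)=\pi u_0$, and every $\eps>0$, some scheme has a solution on $[0,1]$ with $\|u(0)-u_0\|_{\mathcal{X}}<\eps$ and $\sup_t\|\pi u(t)-w(t)\|<\eps$.
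\end{itemize}
\end{lemma}

\begin{proof}
By continuous dependence, the scheme in (A) may be taken to be rational, meaning that its values and switching times are rational. Let $(\mathcal{B}_j)$ be a countable base of open sets of $C([0,1];L^2)$. Let $O_j\subset\mathcal{X}$ be the set of data from which some rational scheme gives a solution with $\pi u\in\mathcal{B}_j$. Each $O_j$ is open, so $Z=\bigcup_j\pa O_j$ is meagre. If $u_0\notin Z$ and a target starting at $\pi u_0$ lies in $\mathcal{B}_j$, then (A) gives $u_0\in\overline{O_j}$, and hence $u_0\in O_j$. Thus for $u_0\notin Z$, property (A) holds with $u(0)=u_0$ and a rational scheme.

Next let $u_0\notin Z$, and let $w\neq0$ be a target with any starting point. Identify a plane containing $w(0)$ and $\pi u_0$ with $\mathbb{C}$, and put $\alpha=\pi u_0/w(0)$. Let $\mathcal{A}$ be multiplication by $\alpha$ on this plane and by $|\alpha|$ on its orthogonal complement. Then $\mathcal{A}$ is a multiple of an isometry, and $\|\mathcal{A}-I\|=|\alpha-1|$. So $\pi\mathcal{A}w$ is a target which starts at $\pi u_0$ and stays within $\|\pi u_0-w(0)\|$ of $w$. Following it, we obtain the estimate of the theorems on $[0,1]$. For $w=0$ that estimate is conservation of mass.

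Finally, remove from $\mathcal{X}$ the set $Z$ and its preimages under all finite compositions of time-one maps of rational schemes. There are countably many such compositions, and each is a homeomorphism between open sets, because the equations can be solved backward in time. The remaining set is therefore residual. From any of its points we can repeat the argument on $[n-1,n]$, $n=1,2,\dots$, with tolerance $2^{-n}\eps$.
\end{proof}

Property (A) is trivial for $w=0$. For any other target we construct the control as follows:
\begin{enumerate}
\item Replace the target by a nearby smooth target.
\item Find a forcing (KdV) or a potential (NLS) which produces this motion.
\item Add a pilot of small mass and wavenumber $N$ to the initial wave.
\item Choose the management parameters so that the pilot supplies the term found in Step 2, and take $N$ large.
\end{enumerate}

\section{Control of the KdV equation}\label{seckdv}
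We design the control for an averaged equation, and afterwards realize that equation by a scheme. Let $m(-q)=\overline{m(q)}$ and $|m|_*=\sup_q(1+|q|)|m(q)|<\infty$. For real $u,v$ define the real function $B_m(u,v)$ by
\begin{equation}\label{B}
\widehat{B_m(u,v)}(k)=\ii k\int m\!\left(-\frac{kk_1k_2}{N^2}\right)\hat u(k_1)\hat v(k_2)\dd k_1\,,\qquad k_2=k-k_1\,.
\end{equation}
Since $|k_1k_2|\geq\frac12|k|\min(|k_1|,|k_2|)$, we have
\[
k^2\int\left|m\!\left(-\frac{kk_1k_2}{N^2}\right)\right|^2\dd k_1\leq2k^2|m|_*^2\int_\R\left(1+\frac{k^2|s|}{2N^2}\right)^{-2}\dd s=8N^2|m|_*^2\,,
\]
and the Cauchy-Schwarz inequality gives, for $s\geq0$,
\begin{equation}\label{Bbound}
\|B_m(u,v)\|\leq\sqrt8\,N|m|_*\|u\|\|v\|\,,\qquad\|B_m(u,u)\|_{H^s}\leq C_sN|m|_*\|u\|\|u\|_{H^s}\,.
\end{equation}
Symmetrizing in the three wavenumbers $k_1,k_2,-k$, whose sum is zero, gives $\langle B_m(u,u),u\rangle=0$. So, when $m$ depends continuously on $t$, the \textit{averaged equation}
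\begin{equation}\label{avg}
\pa_tu=B_m(u,u)
\end{equation}
is an ordinary differential equation in each $H^s$, conserves mass, and has global solutions.

We now smooth the target. Consider real functions $\phi$ such that, for some $c,C>0$,
\begin{equation}\label{gevrey}
\hat\phi\in C_c^\infty(\R\setminus\{0\})\,,\qquad|\phi(x)|+|\phi'(x)|\leq Ce^{-c|x|^{2/3}}\,.
\end{equation}
Their derivatives are dense in $L^2$. To see this, truncate the Fourier transform near $0$ and $\infty$, divide by $\ii k$, and mollify with an even bump function of Gevrey order $3/2$ \cite[Sec.~1.3]{hormander}. The range of $w$ on $[0,1]$ is compact. By projecting, smoothing in time and normalizing, we can therefore approximate $w$ uniformly by a target
\[
W(t,x)=\sum_{j=1}^Jc_j(t)\phi_j'(x)\,,
\]
with smooth $c_j$ and with $\phi_j$ as in \eqref{gevrey}. Fix $K$ so that all $\hat\phi_j$ are supported in $K^{-1}\leq|k|\leq K$.

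Let $\mu>0$ be the mass of the pilot, and take the initial data
\begin{equation}\label{data}
u(0)=W(0)+v_N\,,\qquad v_N(x)=N^{1/4}\theta(\sqrt N x)\cos Nx\,,
\end{equation}
where $\theta$ is real, $\hat\theta\in C_c^\infty(-1,1)$ and $\|\theta\|^2=2\mu$. Then $\|v_N\|^2=\mu$ for $N\geq1$. Formally, a pilot located at $y$ contributes $\ii k\mu\,m(k)e^{-\ii ky}$ to \eqref{B} at bounded wavenumbers. We want this to equal $\pa_t\hat W$, so we set
\begin{equation}\label{m}
m^0(q)=\frac{\pa_t\hat W(t,q)}{\ii\mu q}\,,\qquad m(q)=e^{\ii qy(t)}m^0(q)\,,
\end{equation}
where the dependence on $t$ is suppressed. To define the position $y(t)$, introduce
\[
\Phi(t,x,\xi)=2\int m^0(-p\xi^2)\hat W(t,p)e^{\ii px}\dd p\,,
\]
which is real and even in $\xi$, and put
\begin{equation}\label{y}
y(t)=-\int_0^t(\Phi+\Phi_\xi)(s,0,1)\dd s\,.
\end{equation}
Because the target has constant mass,
\begin{equation}\label{tangent}
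\Phi_x(t,0,\pm1)=-\frac2\mu\langle W,\pa_tW\rangle=0\,.
\end{equation}
This identity keeps the wavenumber of the pilot fixed, so that a single pilot lasts for the whole motion.

\begin{lemma}\label{lempilot}
For large $N$, the solution of \eqref{avg} given by \eqref{data}--\eqref{y} satisfies
\[
\sup_{0\leq t\leq1}\|u(t)-W(t)\|^2\leq\mu+CN^{-1/2}\,.
\]
\end{lemma}

In the rest of this section, constants (including those implied by $\lesssim$ and $\asymp$) may depend on $W$, $\mu$ and $\theta$, but not on $N$ or $t$. We use the Weyl quantization with small parameter $1/N$, under which $\Op(e^{\ii px}b(\xi))$ sends $\hat u(k)$ to $b((k-p/2)/N)\hat u(k-p)$. By a \textit{symbol} we mean a function of $(x,\xi)$ each of whose derivatives, including the function itself, is bounded uniformly in all parameters. We need the following facts \cite[Ch.~4]{zworski}. For symbols $a$ and $b$, the operator $\Op(a)$ is uniformly bounded on $L^2$, is self-adjoint if $a$ is real, and satisfies
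\begin{equation}\label{calculus}
\begin{aligned}
\Op(a)\Op(b)&=\Op(ab)+O(N^{-1})\,,\\
\ii N[\Op(a),\Op(b)]&=\Op(a_\xi b_x-a_xb_\xi)+O(N^{-1})\,.
\end{aligned}
\end{equation}
If $a\geq0$, then $\Op(a)\geq-C/N$ (the sharp G\aa rding inequality).

\begin{proof}
Write $z=u-W$ and $\langle a\rangle=\langle\Op(a)u,u\rangle$. For large $N$, $v_N$ is orthogonal to $W(0)$, so conservation of mass gives
\begin{equation}\label{mass}
\|z\|^2=\mu-2\langle W,z\rangle\,.
\end{equation}

\textit{A measure of the error.} Let $0\leq\chi,\chi_1\leq1$ be smooth even functions. We take $\chi=1$ on $\frac34\leq|\xi|\leq\frac54$, with support in $\frac12\leq|\xi|\leq\frac32$. We take $\chi_1=1$ on the \textit{band} $\frac14\leq|\xi|\leq2$, with support in $\frac18\leq|\xi|\leq3$. Put
\[
\omega(k)=1+\min\{k^4,(N/k)^8\}\,,\qquad D=(|\xi|-1)^2+1-\frac{\sin^2(x-y)}{(x-y)^2}\,.
\]
Then $D\asymp(|\xi|-1)^2+\min\{1,(x-y)^2\}$, and $|D_x|+|D_\xi|\lesssim\sqrt D$ on the band. Define
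\[
E=\int\big(1-\chi(k/N)\big)\omega(k)|\hat z|^2\dd k\,,\qquad P=\langle\chi D\rangle\,,\qquad F=E+P+\frac{C_0}N\,.
\]
Thus $E$ measures the error away from the pilot, and $P$ measures the spreading of the pilot. By the G\aa rding inequality we can fix $C_0$ so that $F\geq E+1/N$. We shall prove that $\dot F\leq CF$ as long as $F\leq1$.

Let $c$ be a symbol supported in the band, and let $0\leq\lambda\leq1$. We claim that
\begin{equation}\label{compare}
|c|\lesssim D+\lambda^2\ \Longrightarrow\ |\langle c\rangle|\lesssim F+\lambda^2\,,\qquad|c|\lesssim\sqrt D\ \Longrightarrow\ |\langle c\rangle|\lesssim\sqrt F\,.
\end{equation}
We may assume that $c$ is real. In the first case $C\{\chi D+(1-\chi)\chi_1+\lambda^2\}\pm c\geq0$. We apply the G\aa rding inequality, noting that $\langle(1-\chi)\chi_1\rangle\leq E$ because $\hat u=\hat z$ for $|k|>K$. The second case follows by applying the first to $\lambda c$ with $\lambda=\sqrt F$.

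Let $\Lambda=\{k:||k|/N-1|\leq\frac18\}$. Apply \eqref{compare} to a function $c(\xi)\geq0$ which vanishes near $|\xi|=1$ and equals one where $\frac18\leq||\xi|-1|\leq\frac12$. This gives the first of the bounds
\begin{equation}\label{twobounds}
\int_{k\notin\Lambda}\omega|\hat z|^2\dd k\lesssim F\,,\qquad\int_{|k|\lesssim N^{2/3}}(1+|k|)|\hat z|\dd k\lesssim\sqrt E\,.
\end{equation}
The second is the Cauchy-Schwarz inequality, since $\omega\asymp1+k^4$ in that range.

\textit{The derivative of $E$.} Let $G(k)=k(1-\chi(k/N))\omega(k)$. This function is odd and Lipschitz, with $|G'|\lesssim\omega$. On the plane $k_1+k_2+k_3=0$, with measure $\mathrm{d}k_1\mathrm{d}k_2$, put $M=m(k_1k_2k_3/N^2)$, and let a subscript $j$ denote evaluation at $k_j$. Let $\Sigma$ be the part of the plane where $M\neq0$ and $|k_1|\leq|k_2|,|k_3|$. On $\Sigma$, the numbers $k_2$ and $k_3$ have opposite signs and comparable sizes, and $|k_1|k_2^2\asymp N^2$. Hence
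\begin{equation}\label{triads}
|k_1|\lesssim N^{2/3}\lesssim|k_2|\,,\qquad\omega_1\asymp\omega_2\asymp\omega_3\qquad\text{on }\Sigma\,.
\end{equation}
The weight $\omega$ was chosen to have the second property. By the first, $\hat u_2=\hat z_2$ and $\hat u_3=\hat z_3$ on $\Sigma$. The contribution of $B_m(u,u)$ to $\frac12\dot E$ is $-\ii\int G_3M\hat u_1\hat u_2\hat z_3$. Symmetrizing it, we find
\begin{equation}\label{Edot}
\tfrac12\dot E=-\ii\int_\Sigma(G_2+G_3)M\hat u_1\hat z_2\hat z_3-\ii\int_\Sigma G_1M\hat z_1\hat z_2\hat z_3-\int\omega\,\overline{\hat z}\,\pa_t\hat W\dd k\,.
\end{equation}

If $k_2$ or $k_3$ lies in $\Lambda$, then $|k_1|\lesssim1$, and so $G_2=G_3=0$. Otherwise we use
\[
|G_2+G_3|=|G(k_2)-G(k_2+k_1)|\lesssim|k_1|\sqrt{\omega_2\omega_3}\,.
\]
By the Cauchy-Schwarz inequality in $k_2$ and by \eqref{twobounds}, the first term in \eqref{Edot} is $O((1+\sqrt E)F)=O(F)$.

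In the second term write $k_1=-p$ and $k_{2,3}=p/2\pm N\xi$, and insert $1=(1-\chi(\xi))+\chi(\xi)$. Where $\chi(\xi)\neq1$, neither $k_2$ nor $k_3$ lies in $\Lambda$. Also $|G_1|\lesssim|k_1|\sqrt{\omega_2\omega_3}$ by \eqref{triads}. So the part containing $1-\chi$ is $O(F)$, as before. In the other part $p$ is bounded and $M=m(p\xi^2-p^3/(4N^2))$. That part equals
\[
\int_{|p|\leq K_1}\ii p\,\omega(p)\overline{\hat z(p)}\,\mathcal{J}(p)\dd p\,,\qquad\mathcal{J}(p)=\big\langle e^{-\ii px}\chi(\xi)m(p\xi^2)\big\rangle+O(N^{-2})\,,
\]
for a constant $K_1\geq K$. The symbol in $\mathcal{J}$ differs from $m^0(p)\chi(\xi)$ by $O(\sqrt D)$. Moreover, $\langle\chi\rangle=\|z\|^2+O(E)=\mu+O(\sqrt E)$ by \eqref{mass}. Hence \eqref{compare} and \eqref{m} give
\[
\ii p\,\mathcal{J}(p)=\pa_t\hat W(t,p)+O(\sqrt F)\,.
\]
The main term cancels the last term of \eqref{Edot}, and the remainder contributes $O(\sqrt E\sqrt F)$. Therefore $|\dot E|\lesssim F$.

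\textit{The derivative of $P$.} Let $a=\chi D$. Its Fourier transform in $x$ is supported in $[-2,2]$, so $\Op(a)u$ contains only wavenumbers with $N/2-1\leq|k|\leq3N/2+1$. For these $k$, one of $k_1,k_2$ in \eqref{B} is bounded. Calling it $p$, we have
\[
\pa_t\hat u(k)=2\ii k\int_{|p|\lesssim1}m\!\left(-\frac{pk(k-p)}{N^2}\right)\hat u(p)\hat u(k-p)\dd p\,.
\]
With $\xi=(k-p/2)/N$, the multiplier is $(2\ii N\xi+\ii p)m(-p\xi^2)+O(N^{-1})$. So at these wavenumbers, with an error $O(N^{-1})$ in $L^2$,
\[
\pa_tu=\Op\big(\ii Nh+\tfrac12f_x\big)u\,,\qquad h=\xi f\,,\qquad f=2\chi_1(\xi)\int m(-p\xi^2)\hat u(p)e^{\ii px}\dd p\,.
\]
The functions $f$ and $h$ are real symbols, because $p$ and $\|u\|$ are bounded. Since $\pa_ta=-\dot ya_x$, the rules \eqref{calculus} give
\begin{equation}\label{Pdot}
\dot P=\big\langle a_\xi h_x-a_x(\dot y+h_\xi)+af_x\big\rangle+O(N^{-1})\,.
\end{equation}
Split $h=h^W+h^z$ according to $u=W+z$. The first derivatives of $h^z$ are $O(\sqrt E)$. On the band, $h^W=\xi\,\Phi(t,x-\xi^2y,\xi)$. By \eqref{y} and \eqref{tangent}, both $h^W_x$ and $\dot y+h^W_\xi$ vanish at $(x,\xi)=(y,\pm1)$, so both are $O(\sqrt D)$. Since $|a_x|+|a_\xi|\lesssim\sqrt D$, the symbol in \eqref{Pdot} is $O(D+E)$. Then \eqref{compare}, with $\lambda=\sqrt E$, gives $|\dot P|\lesssim F$.

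\textit{Conclusion.} The function $\hat v_N$ is supported in $||k|-N|\leq\sqrt N$, and $\|xv_N\|^2=O(1/N)$. Hence $E(0)=0$, and $P(0)=O(1/N)$ by \eqref{calculus}. Gronwall's inequality and continuity give $F\lesssim1/N$ on $[0,1]$ for large $N$. As $|\langle W,z\rangle|\lesssim\sqrt E$, the lemma follows from \eqref{mass}.
\end{proof}

It remains to produce \eqref{avg} by a scheme. We keep the accumulated dispersion $\int_0^t\delta$ below a small number $\tau_0>0$, so that the main wave stays intact between the switching times as well as at them.

\begin{proof}[Proof of Theorem \ref{thmkdv}]
The Fourier transform of the multiplier \eqref{m} is the real function
\[
\hat m(s)=\frac1\mu\sum_j\dot c_j(t)\phi_j(y(t)-s)\,.
\]
Take a real $\zeta\in C_c^\infty(-1,1)$ which equals one near zero, and let $\tilde m$ have Fourier transform $\zeta(s/(3N^2\tau_0))\hat m(s)$. By \eqref{gevrey}, $|m-\tilde m|_*\leq Ce^{-cN^{4/3}}$, where $c$ and $C$ now also depend on $\tau_0$. Let $u$ and $\tilde u$ solve \eqref{avg} with the multipliers $m$ and $\tilde m$ and the data \eqref{data}. By \eqref{Bbound}, conservation of mass and Gronwall's inequality,
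\begin{equation}\label{trunc}
\sup_{0\leq t\leq1}\|u-\tilde u\|\leq Ce^{CN-cN^{4/3}}\longrightarrow0\qquad(N\to\infty)\,.
\end{equation}

Now fix $N$, on which constants may depend from here on. Let
\[
S(\tau)=e^{-\tau\pa_x^3}\,,\qquad X_\tau(v)=S(-\tau)\pa_x\big(S(\tau)v\big)^2\,.
\]
The identity $k_1^3+k_2^3-k^3=-3kk_1k_2$ shows that
\begin{equation}\label{sigma}
B_{\tilde m}(v,v)=\int_{-\tau_0}^{\tau_0}\sigma(t,\tau)X_\tau(v)\dd\tau\,,\qquad\sigma(t,\tau)=3N^2\zeta(\tau/\tau_0)\,\hat m(3N^2\tau)\,.
\end{equation}
Let $\tau_\nu(t)$ be the triangular wave which starts at zero and runs between $-\tau_0$ and $\tau_0$ with slope $\pm\nu$. We choose the management parameters
\begin{equation}\label{scheme}
\delta(t)=\dot\tau_\nu(t)\,,\qquad\left|\gamma(t)+\tfrac23\tau_0\,\sigma(t,\tau_\nu(t))\right|\leq\frac1\nu\,,
\end{equation}
where $\gamma$ is a step function with nonzero values. Note that $\gamma$ is bounded uniformly in $\nu\geq1$. Let $u_\nu$ be the smooth solution of \eqref{kdv} with the data \eqref{data}. Then $V_\nu=S(-\tau_\nu)u_\nu$ solves $\pa_tV_\nu=-3\gamma X_{\tau_\nu}(V_\nu)$. Put
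\[
R_\nu(t)=\int_0^t\big(-3\gamma X_{\tau_\nu}(\tilde u)-\pa_t\tilde u\big)\dd t'\,.
\]
The map $(t,\tau)\mapsto\sigma(t,\tau)X_\tau(\tilde u(t))$ is uniformly continuous into $H^2$, and each sweep of $\tau_\nu$ covers $[-\tau_0,\tau_0]$ at constant speed in time $2\tau_0/\nu$. By \eqref{sigma} and \eqref{scheme}, $R_\nu\to0$ in $C([0,1];H^2)$ as $\nu\to\infty$. The function $r=V_\nu-\tilde u-R_\nu$ therefore satisfies $r(0)=0$ and
\[
\pa_tr=-3\gamma\big[X_{\tau_\nu}(\tilde u+R_\nu+r)-X_{\tau_\nu}(\tilde u+R_\nu)\big]+o(1)
\]
in $L^2$, uniformly in $t$. Integration by parts gives
\[
\big|\langle X_\tau(v+r)-X_\tau(v),r\rangle\big|=\left|\int\pa_x(S(\tau)v)\,(S(\tau)r)^2\dd x\right|\leq C\|v\|_{H^2}\|r\|^2\,.
\]
By Gronwall's inequality, $V_\nu\to\tilde u$ in $C([0,1];L^2)$. Finally, $S(\tau)$ is unitary and $\|S(\tau)W-W\|\leq|\tau|K^3\|W\|$, so
\[
\|u_\nu-w\|\leq\|W-w\|+\tau_0K^3\|W\|+\|u-W\|+\|\tilde u-u\|+\|V_\nu-\tilde u\|\,.
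\]
We choose $W$ first, then $\mu$ and $\tau_0$ small, then $N$ large, and then $\nu$ large. By Lemma \ref{lempilot} and \eqref{trunc}, the right side can be made less than $\eps$ on all of $[0,1]$. This proves (A), and Lemma \ref{lemreduce} gives the stated estimate. The last assertion of the theorem follows from the density of $\mathcal{G}$ and conservation of mass.
\end{proof}

As an application, consider interacting solitons. For $0<\kappa_1<\dots<\kappa_n$, the $n$-soliton profile is
\begin{equation}\label{nsoliton}
Q(x;C_1,\dots,C_n)=2\pa_x^2\log\sum_{I\subset\{1,\dots,n\}}\ \prod_{\substack{j,l\in I\\ j<l}}\left(\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l}\right)^2\prod_{j\in I}e^{-2\kappa_j(x-C_j)}\,.
\end{equation}
It solves the standard KdV equation when $\dot C_j=4\kappa_j^2$, and its mass is $\frac{16}3\sum_j\kappa_j^3$ for all positions $C_j$ \cite{drazin}. Any continuous motion of the positions thus defines a target.

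\begin{corollary}\label{cornsoliton}
Let $C_1(t),\dots,C_n(t)$ be arbitrary continuous functions on $[0,\infty)$, and let $\eps>0$. Then, for some scheme, \eqref{kdv} has a solution with
\[
\|u(t)-Q(\cdot\,;C_1(t),\dots,C_n(t))\|<\eps\qquad\text{for all }t\geq0\,.
\]
\end{corollary}

For example, one soliton can be held at rest while a second is reversed, or a small soliton can be made to overtake a large one. The amplitudes may also be varied, provided that $\sum_j\kappa_j^3$ stays fixed.

\section{Control of higher-dimensional NLS waves}\label{secnls}
In \eqref{nls} the dispersion cannot be reversed, so a pilot passes the main wave only once. We therefore use a train of pilots, and apply a short pulse of nonlinearity as each one passes. Let $\mathbf{e}$ be the first coordinate vector, and let $\Theta=Nx_1-N^2t$.

\begin{lemma}\label{lempulse}
Let $\Gamma$ be a real step function on $[0,\ell]$, and let $\gamma(t_0+s/N)=N\Gamma(s)$. Suppose that $u(t_0)=U_0+b_0e^{\ii\Theta}+O(1/N)$ in $Y$, where $U_0$ and $b_0$ are bounded in every $H^k$ uniformly in $N$. Then for large $N$ the solution of \eqref{nls} exists for $0\leq s\leq\ell$ and equals $U+be^{\ii\Theta}+O(1/N)$ in $Y$, where
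\begin{equation}\label{pulse}
\begin{aligned}
U(s,x)&=U_0(x)\exp\left(\ii\int_0^s\Gamma(s')\big(|U_0(x)|^2+2|b_0(x-2s'\mathbf{e})|^2\big)\dd s'\right),\\
b(s,x+2s\mathbf{e})&=b_0(x)\exp\left(\ii\int_0^s\Gamma(s')\big(|b_0(x)|^2+2|U_0(x+2s'\mathbf{e})|^2\big)\dd s'\right).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We follow the method of \cite{cds}. In the variable $s$, the equation reads $\ii\pa_su+N^{-1}\Delta u+\Gamma|u|^2u=0$. The functions \eqref{pulse} are bounded in every $H^k$ and solve
\[
\ii\pa_sU+\Gamma(|U|^2+2|b|^2)U=0\,,\qquad\ii(\pa_s+2\pa_{x_1})b+\Gamma(|b|^2+2|U|^2)b=0\,.
\]
So $U+be^{\ii\Theta}$ leaves the residual $\Gamma H+O(1/N)$ in $Y$, where $H=U^2\bar be^{-\ii\Theta}+b^2\bar Ue^{2\ii\Theta}$. We also have $(\ii\pa_s+N^{-1}\Delta)H=-2NH+O(1)$. On each step of $\Gamma$, the function $U+be^{\ii\Theta}+\Gamma H/(2N)$ therefore solves the equation up to $O(1/N)$. Duhamel's formula and Gronwall's inequality in the algebra $Y$, applied on the finitely many steps in turn, prove the lemma.
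\end{proof}

When $\int_0^\ell\Gamma=0$, the self-interaction terms in \eqref{pulse} cancel at the end of the pulse. The main wave is left with a phase determined by the pilot, and its modulus is unchanged throughout.

\begin{proof}[Proof of Theorem \ref{thmnls}]
We verify (A) for $u_0\neq0$.

\textit{A potential which produces the envelope.} Using a partition of unity in time, approximate $w^2$ in $C([0,1];L^1)$ by a smooth positive function $\rho(t,x)$ which has constant integral and equals a fixed Gaussian outside a ball $\Omega$. Then $\|\sqrt\rho-w\|^2\leq\|\rho-w^2\|_{L^1}$ is uniformly small. We solve
\begin{equation}\label{continuity}
\pa_t\rho+2\nabla\cdot(\rho\nabla\varphi)=0
\end{equation}
in the Hilbert space of real $\varphi\in H^1_{\rm loc}$ with $\int_\Omega\varphi=0$ and finite norm $\|\sqrt{\rho(0)}\,\nabla\varphi\|$. The function $\pa_t\rho$ has mean zero and is supported in $\Omega$, so it defines a bounded functional on this space by Poincar\'e's inequality. The form $\int\rho(t)\nabla\varphi_1\cdot\nabla\varphi_2$ is bounded, uniformly coercive and smooth in $t$. The Lax-Milgram theorem gives a solution which is smooth in $t$ with values in this space. Interior elliptic regularity, applied to its time derivatives, shows that it is smooth in $(t,x)$.

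By \eqref{continuity}, $\Psi=\sqrt\rho\,e^{\ii\varphi}$ solves
\[
\ii\pa_t\Psi+\Delta\Psi=V\Psi\,,\qquad V=\frac{\Delta\sqrt\rho}{\sqrt\rho}-\pa_t\varphi-|\nabla\varphi|^2\,,
\]
and $\Psi$ is bounded in $H^1$. Multiplying $\Psi$ by a cutoff on a large scale $R$ changes it little in $L^2$, and creates an error $O(1/R)$ in this equation. We may then cut off $V$ outside the support of the result. By Duhamel's formula, the linear Schr\"odinger equation with this smooth, real, compactly supported potential has a solution $\psi^0$, with $\psi^0(0)=|u_0|e^{\ii\varphi(0)}$, whose modulus is uniformly as close to $w$ as we wish.

\textit{Replacing the potential by phase jumps.} Let $t_j=j/J$. Duhamel's formula gives
\[
\psi^0(t_{j+1})=e^{\ii\Delta/J}e^{-\ii V(t_j)/J}\psi^0(t_j)+o(1/J)
\]
in $L^2$, uniformly in $j$. These operators are unitary, so the errors add up to $o(1)$. Hence, for large $J$, there is a wave $\psi$ which evolves by $e^{\ii t\Delta}$ between the times $t_j$, and for which
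\begin{equation}\label{jumps}
\psi(t_j+)=e^{\ii\theta_j}\psi(t_j-)\quad(0\leq j<J)\,,\qquad\sup_t\big\||\psi(t)|-w(t)\big\|<\frac\eps2\,.
\end{equation}
Here $\psi(0-)=u_0$, and $\theta_0$ includes the change from the phase of $u_0$ to $\varphi(0)$.

Each $\theta_j$ may be taken with values in $[0,2\pi)$. It is then an almost everywhere limit of squares of real functions $\beta_j\in C_c^\infty$. In turn, $\beta_j^2$ is the pointwise limit of
\begin{equation}\label{phases}
2\int\Gamma_0(s)\beta_j(x-2s\mathbf{e})^2\dd s\,,\qquad\Gamma_0=\frac L2\big(\mathbf{1}_{[0,1/L]}-\mathbf{1}_{[L,L+1/L]}\big)\,,
\end{equation}
as $L\to\infty$. Almost everywhere convergence of phases implies strong convergence of the corresponding unitary operators. So we may assume that \eqref{jumps} holds with each $\theta_j$ given by \eqref{phases}, for one value of $L$. We may also replace $\psi(0-)$ by a function in $H^\infty$ within $\eps/2$ of $u_0$ in $Y$.

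\textit{The train of pilots.} For $\eta>0$ take $u(0)=U(0)+b(0)e^{\ii Nx_1}$, where
\[
U(0)=\psi(0-)\,,\qquad b(0,x)=\eta\sum_{l=0}^{J-1}\big(e^{-\ii t_l\Delta}\beta_l\big)(x+2Nt_l\mathbf{e})\,.
\]
Then $\|b(0)\|_Y\leq\eta\sum_l\|\beta_l\|_Y$, and we fix $\eta$ so that this is less than $\eps/4$. At each time $t_j$ apply the pulse of Lemma \ref{lempulse} with $\Gamma=\eta^{-2}\Gamma_0$ and $\ell=L+1/L$, and put $\gamma=0$ between the pulses. Define $U$ and $b$ by \eqref{pulse} during the pulses. Between them, let $U$ and $be^{\ii\Theta}$ evolve freely, so that $b$ disperses and is translated with velocity $2N\mathbf{e}$. Both amplitudes are bounded in every $H^k$ uniformly in $N$, and $\|b\|$ is constant. By $J$ applications of Lemma \ref{lempulse}, for large $N$ the solution exists on $[0,1]$ and
\begin{equation}\label{twowave}
u=U+be^{\ii\Theta}+O(1/N)\qquad\text{in }Y\,.
\end{equation}

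We claim that, in $L^2$ as $N\to\infty$,
\begin{equation}\label{induction}
U(t_j)=\psi(t_j-)+o(1)\,,\qquad b(t_j,x)=\eta\sum_l\beta_{jl}\big(x-2N(t_j-t_l)\mathbf{e}\big)+o(1)\,,
\end{equation}
where the $\beta_{jl}\in H^\infty$ do not depend on $N$, and $\beta_{jl}=e^{\ii(t_j-t_l)\Delta}\beta_l$ for $l\geq j$. This holds for $j=0$. Suppose that it holds for $j$. By the Sobolev bounds, the errors in \eqref{induction} also tend to zero uniformly in $x$. The terms with $l\neq j$ move off to infinity, so $b(t_j)\to\eta\beta_j$ locally uniformly. Since $\int\Gamma=0$, the phase which $U$ acquires in the pulse converges pointwise to \eqref{phases}. So at the end of the pulse $U\to\psi(t_j+)$ in $L^2$.

In the moving frame, the phase acquired by $b$ converges uniformly to
\[
2\int\Gamma(s)|\psi(t_j-,x+2s\mathbf{e})|^2\dd s\,,
\]
which belongs to $H^\infty$ and vanishes at infinity. It multiplies the $j$th term of $b$ by a fixed smooth factor, and changes the other terms by $o(1)$. The translation of $b$ during the pulse agrees with the free one, and the omitted operator $e^{\ii\ell\Delta/N}$ tends strongly to the identity. Free evolution up to $t_{j+1}$ now proves \eqref{induction} for $j+1$.

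Thus $\|U-\psi\|\to0$ uniformly between the pulses. During a pulse $|U|$ is constant, while $|\psi|$ is continuous in time. Hence $|U|\to|\psi|$ in $C([0,1];L^2)$. Together with \eqref{jumps}, \eqref{twowave} and $\|b\|<\eps/4$, this gives (A) for large $N$. Lemma \ref{lemreduce} completes the proof.
\end{proof}

\begin{corollary}\label{corcurve}
Let $Q_0\geq0$ be any profile in $L^2(\R^d)$, such as a ground state, and let $\eps>0$. Let $\mathbf{C}(t)\in\R^d$ and $\mathcal{R}(t)\in SO(d)$ be continuous on $[0,\infty)$. Then, for some scheme, \eqref{nls} has a global solution with
\[
\big\||u(t,x)|-Q_0\big(\mathcal{R}(t)(x-\mathbf{C}(t))\big)\big\|<\eps\qquad\text{for all }t\geq0\,.
\]
\end{corollary}

Within any tolerance, this gives the shape-preserving transport of higher-dimensional waves sought in \cite{vg}, and it uses no external potential.

\section{Exact versus approximate control}\label{secexact}
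It is natural to ask whether the tolerance in Corollary \ref{cornsoliton} can be removed. Suppose that no $\kappa_j$ equals $2\kappa_1$, and that \eqref{nsoliton}, with differentiable positions $C_j(t)$, solves \eqref{kdv} exactly for some coefficients $\delta(t)$ and $\gamma(t)$. Eliminating $\pa_x^3Q$ by means of the standard KdV equation, we obtain
\[
\sum_{j=1}^n\big(\dot C_j-4\kappa_j^2\delta\big)\frac{\pa Q}{\pa C_j}+6(\gamma-\delta)Q\frac{\pa Q}{\pa x}=0\,.
\]
As $x\to+\infty$, $\pa Q/\pa C_j$ is asymptotic to a nonzero multiple of $e^{-2\kappa_jx}$, and $Q\,\pa_xQ$ to a nonzero multiple of $e^{-4\kappa_1x}$. These rates are distinct, so the functions are linearly independent, and
\[
\gamma(t)=\delta(t)\,,\qquad\dot C_j(t)=4\kappa_j^2\delta(t)\,.
\]
This is the scheme of \cite{vg}, which is therefore the only exact one for these waves. Independent motion of the solitons requires $\eps>0$.

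The restriction on the data in Theorem \ref{thmnls} cannot be removed either, even if $\Delta$ is given a management parameter $\delta(t)$. Take the usual moving solitary wave $u(0)=Q_0(x)e^{\ii\mathbf{k}\cdot x}$, with $Q_0\in Y$ even, nonnegative and nonzero. Put $\tau=\int_0^t\delta$ and
\[
u(t,x)=e^{\ii\mathbf{k}\cdot x-\ii|\mathbf{k}|^2\tau}v(t,x-2\tau\mathbf{k})\,.
\]
Then $v$ solves the same equation with even data, and it stays even by uniqueness. So $|u(t)|$ is even about $2\tau\mathbf{k}$. Reflecting about this point and using the triangle inequality, we get
\[
\big\||u(t)|-Q_0(\cdot-\mathbf{C})\big\|\geq\tfrac12\big\|Q_0-Q_0(\cdot-2(\mathbf{C}-2\tau\mathbf{k}))\big\|\,.
\]
If $\mathbf{C}$ is not a multiple of $\mathbf{k}$, the right side has a positive lower bound which does not depend on the scheme. An unperturbed wave of this kind can never be steered off its line, and when $\delta=1$ it cannot change its speed. By Theorem \ref{thmnls}, an arbitrarily small perturbation of the data lifts both restrictions.

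\section{Discussion}
We have determined which motions of KdV waves, and of NLS envelopes in any dimension, can be approximated uniformly in time by spatially uniform management. Conservation of mass is the only constraint. The single clock and single direction of earlier schemes come from requiring an exact solution or exactly symmetric data. Once a pilot of small mass is allowed, two parameters control any number of KdV solitons, and one parameter controls the whole envelope of an NLS wave.

The method has costs. The parameters are large, vary rapidly and change sign, and we have not estimated their size in terms of $\eps$. The error is measured in $L^2$, and the KdV pilot \eqref{data} has small mass but large amplitude. A scheme depends on the initial data, and we do not claim the integrability or stability that a change of time variable inherits from the autonomous equation. The pilot must also remain within the range of wavelengths for which the model is valid, which would limit the accuracy available in an experiment.

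Two questions remain open. For the KdV equation we know of no symmetry obstruction, and we have not decided whether Theorem \ref{thmkdv} holds for all initial data, including an exact multi-soliton. This would require the wave to generate its own pilot while staying close to the target. It would also be useful to know which paths can be followed when the management parameters must stay positive and bounded.

\end{document}
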